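\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Fm}{\mathsf{F}_{m}}
\newcommand{\Frobm}{\mathsf{F}_{m*}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\title{Frobenius pushforwards on projective spaces via the \v{C}ech complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\k{a}czka proved that a sufficiently high Frobenius pushforward of a vector bundle on a projective space is a direct sum of line bundles and bundles of differential forms. We give a short proof of this theorem, with the same bound and the same multiplicities, over any field. We cancel cohomology classes of the \v{C}ech complex with copies of the Koszul complex, and the whole decomposition then follows from Hilbert's syzygy theorem and Nakayama's lemma. The argument needs no spectral sequence, no duality and no earlier splitting criterion.
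\end{abstract}

\maketitle

\section{Introduction}

Pushing forward along the Frobenius morphism turns a vector bundle on a smooth projective variety into one of larger rank, and one would like to know the summands of the result. By the work of R.\ Hartshorne \cite{HartshorneAmple}, a line bundle on a projective space produces only line bundles. J.\ Thomsen \cite{Thomsen} and R.\ B{\o}gvad \cite{Bogvad} proved the same on smooth toric varieties, and P.\ Achinger \cite{Achinger} showed that no other smooth projective variety behaves in this way. Arbitrary vector bundles on projective spaces were treated by F.\ R\k{a}czka \cite{Raczka}, whose theorem is the subject of this paper.

Fix a field $k$ and an integer $n\geq1$, and write $\PP^n=\PP^n_k$ and $\Omega^i=\Omega^i_{\PP^n}$. For $m\geq1$ let $\Fm$ be the endomorphism of $\PP^n$ given by $x_i\mapsto x_i^m$. When $m$ is a power of the characteristic, this is an iterate of the $k$-linear Frobenius. Given a vector bundle $\cE$, let $m(\cE)\geq0$ be any integer such that
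\begin{equation}\label{Bound}
\begin{aligned}
H^i(\PP^n,\cE(t))&=0\quad\text{for } i>0 \text{ and } t\geq m(\cE),\\
H^i(\PP^n,\cE(t))&=0\quad\text{for } i<n \text{ and } t\leq -m(\cE).
\end{aligned}
\end{equation}
Such integers exist by the vanishing and duality theorems of Serre.

\begin{thm}[{R\k{a}czka, \cite[Theorem 1.1]{Raczka}}]\label{MainThm}
For every vector bundle $\cE$ on $\PP^n$ and every positive integer $m\geq m(\cE)$ there are integers $b_{j,m}\geq0$ such that
\[
\Frobm\cE\cong\bigoplus_{i=0}^{n}(\Omega^{i})^{\oplus a_{i}}\oplus\bigoplus_{j=1}^{n}\cO(-j)^{\oplus b_{j,m}},
\qquad a_i=\dim_kH^i(\PP^n,\cE).
\]
\end{thm}

The original proof splits the filtration coming from Beilinson's spectral sequence by a series of Ext computations, and ends with an induction based on Horrocks' splitting criterion and Bott's formula. The theorem can also be deduced from older results. A criterion of J.\ St\"uckrad and W.\ Vogel \cite[I.3.10]{SV} shows that $\Frobm\cE$ is a Buchsbaum bundle, and such bundles were classified by S.\ Goto \cite{Goto} and M.-C.\ Chang \cite{Chang}; four proofs of the classification are surveyed in \cite[Section 2]{Miyazaki}. The shortest earlier route that we know goes through a result of F.\ Malaspina and C.\ Miyazaki \cite[Proposition 1.3]{MM}. For a suitable bundle $\cV$ they lift a class in $H^i(\PP^n,\cV)$ to a map $\Omega^i\to\cV$, and a Serre dual class to a map $\cV\to\Omega^i$. The composite is invertible because the liftings respect the duality pairing and $\End(\Omega^i)=k$. To reach Theorem \ref{MainThm} from there, one removes such summands one at a time, applies Horrocks' criterion to what is left, and then determines the twists and the multiplicities.

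Our proof keeps the first of these two liftings. It does without the second lifting, Serre duality, the computation of $\End(\Omega^i)$, the induction on summands, Horrocks' criterion and Bott's formula.

The idea is easiest to see when $H^i(\PP^n,\cV(t))=0$ for all $t$ and all $0<i<n$. The \v{C}ech complex of the standard affine cover then gives an exact sequence
\[
0\to\bigoplus_{t\in\ZZ}H^0(\PP^n,\cV(t))\to C^0\to\dots\to C^n,
\]
in which the $n+1$ modules $C^j$ are flat over $k[x_0,\dots,x_n]$. By the syzygy theorem the module on the left is free, so $\cV$ is a sum of line bundles. For a Frobenius pushforward, exactness fails only in the twist $t=0$. We restore it by attaching one Koszul complex for each element of a basis of the cohomology. The syzygy theorem applies as before, and each attached complex contributes one summand $\Omega^i$. This proves the following statement, from which Theorem \ref{MainThm} follows by the projection formula.

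\begin{thm}\label{Criterion}
Let $\cV$ be a vector bundle on $\PP^n$ such that for every $t>0$
\begin{equation}\tag{$*$}\label{Star}
H^i(\PP^n,\cV(t))=0\ \text{ for } i>0,\qquad H^i(\PP^n,\cV(-t))=0\ \text{ for } i<n.
\end{equation}
Then $\cV\cong\bigoplus_{i=0}^{n}(\Omega^{i})^{\oplus a_{i}}\oplus\bigoplus_{j=1}^{n}\cO(-j)^{\oplus b_{j}}$, with $a_i=\dim_kH^i(\PP^n,\cV)$ and some $b_j\geq0$.
\end{thm}

Each of the routes above also yields Theorem \ref{Criterion}, so our contribution is only the proof, which builds on earlier ideas. Lemma \ref{Lift} is the first lifting of \cite{MM}, written for complexes. The special case just sketched is a variant of the standard proof of Horrocks' criterion by the Auslander--Buchsbaum formula. The principle that a map inducing isomorphisms on intermediate cohomology is an isomorphism up to line bundles is due to G.\ Horrocks \cite{Horrocks} (see also \cite[Section 1]{Coanda}), and it underlies Y.\ Yoshino's proof of the Goto--Chang theorem, as presented in \cite[Section 2]{Miyazaki}. We do not invoke this principle: in Lemma \ref{Cone} we obtain the form that we need directly from the flatness of the \v{C}ech complex.

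\section{Preliminaries}

Here we collect the textbook facts on which the proof rests.

Put $S=k[x_0,\dots,x_n]$ and $\fm=(x_0,\dots,x_n)$, and write $h^i(\cV)=\dim_kH^i(\PP^n,\cV)$. All $S$-modules are graded and all homomorphisms preserve degrees. In a complex $C$, the elements of $C^j_t$ are said to have \emph{position} $j$ and \emph{degree} $t$, and $C[-i]$ denotes $C$ moved $i$ positions to the right. By Nakayama's lemma, a finitely generated module $Z$ is free if and only if $\Tor_1^S(Z,k)=0$. In particular, a direct summand of a finitely generated free module is free.

\begin{lem}[{Koszul complex, \cite[Chapter 17]{Eisenbud}}]\label{Koszul}
The Koszul complex $K$ on $x_0,\dots,x_n$, with terms
\[
K^{-p}=S(-p)^{\oplus\binom{n+1}{p}}\qquad(0\leq p\leq n+1),
\]
is a free resolution of $k=S/\fm$ and satisfies $dK\subset\fm K$. For $0\leq i\leq n$, the sheaf associated with $\coker(K^{-i-2}\to K^{-i-1})$ is $\Omega^i$.
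\end{lem}

\begin{lem}[Hilbert's syzygy theorem]\label{Hilbert}
If $0\to Z\to D^0\to\dots\to D^n$ is exact, $Z$ is finitely generated and all $D^j$ are flat, then $Z$ is free.
\end{lem}

\begin{proof}
Let $Q$ be the cokernel of the last map. Flatness gives $\Tor_1^S(Z,k)\cong\Tor_{n+2}^S(Q,k)$, and this vanishes because $K$ has length $n+1$.
\end{proof}

Let $\cV$ be a vector bundle on $\PP^n$ and let $e\in\ZZ$. For a nonempty set $I\subset\{0,\dots,n\}$ put $x_I=\prod_{i\in I}x_i$ and $U_I=\{x_I\neq0\}$. The \emph{\v{C}ech complex of $\cV$ augmented in degrees $\geq e$} is
\[
C:\quad 0\to M\to C^0\to\dots\to C^n\to0,
\]
with the usual differentials, where
\[
M=C^{-1}=\bigoplus_{t\geq e}H^0(\PP^n,\cV(t)),\qquad
C^j=\bigoplus_{|I|=j+1}\ \bigoplus_{t\in\ZZ}\Gamma(U_I,\cV(t))\quad(0\leq j\leq n).
\]

\begin{lem}[\v{C}ech complex]\label{Cech}
This complex has the following properties.
\begin{enumerate}
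\item[a)] The module $M$ is finitely generated and its associated sheaf is $\cV$.
\item[b)] We have $H^j(C)_t=H^j(\PP^n,\cV(t))$, except that $H^0(C)_t=0$ for $t\geq e$.
\item[c)] The modules $C^0,\dots,C^n$ are flat over $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts a) and b) are classical results of Serre \cite[II.5.15, Exercise II.5.9, III.4.5]{HartshorneAG}. For c), the module
\[
\bigoplus_{t\in\ZZ}\Gamma(U_I,\cV(t))=\Gamma(U_I,\cV)\otimes_{\cO(U_I)}S[x_I^{-1}]
\]
is projective over the localization $S[x_I^{-1}]$, since $\cV$ is locally free and $U_I$ is affine.
\end{proof}

\section{Proof of Theorem \ref{Criterion}}

We need two lemmas. The first produces maps from $K$ to a given complex.

\begin{lem}\label{Lift}
Let $C$ be a complex of $S$-modules and let $z\in C^i_0$ be a cocycle. If $H^{i-p+1}(C)_p=0$ for all $p\geq1$, then there is a map of complexes $f:K[-i]\to C$ sending $1\in K^0$ to $z$.
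\end{lem}

\begin{proof}
Set $f(1)=z$ and define $f$ on $K^{-1},K^{-2},\dots$ in turn. A basis element $w$ of $K^{-p}$ has degree $p$, so $f(dw)$ lies in $C^{i-p+1}_p$. It is a cocycle by the previous step. By assumption it equals $dy$ for some $y\in C^{i-p}_p$, and we set $f(w)=y$.
\end{proof}

The second lemma turns such maps into a decomposition.

\begin{lem}\label{Cone}
Let $C$ be an augmented \v{C}ech complex of a vector bundle, with $C^{-1}=M$. Let $P$ be a complex of finitely generated free modules with $dP\subset\fm P$ and $P^j=0$ for $j>n$. Suppose that $f:P\to C$ is a map of complexes such that $H^j(f)$ is bijective for $j<n$ and injective for $j=n$. Then
\[
M\cong A\oplus N,\qquad\text{where } A=\coker(P^{-2}\to P^{-1})\text{ and $N$ is free}.
\]
\end{lem}

\begin{proof}
Let $D$ be the mapping cone of $f$, so that $D^j=C^j\oplus P^{j+1}$ and $d(c,w)=(dc+f(w),-dw)$. The assumption on $f$ says that $D$ is exact in positions $<n$. Thus we have an exact sequence
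\[
0\to A\xrightarrow{(u,v)}M\oplus P^0\to D^0\to\dots\to D^n,
\]
where $u$ is induced by $f$ and $v$ by $-d$. The modules $D^0,\dots,D^n$ are flat, so $Z=\coker(u,v)$ is free by Lemma \ref{Hilbert}. Hence $(u,v)$ has a left inverse: there are maps $g:M\to A$ and $h:P^0\to A$ with
\[
gu+hv=\mathrm{id}_A.
\]
Since $v(A)\subset\fm P^0$, the map $gu$ is the identity modulo $\fm$. It is therefore surjective by Nakayama's lemma, and bijective because each $A_t$ is finite-dimensional. It follows that $N=\ker g$ is a complement to $u(A)\cong A$ in $M$. For the same reason $N\oplus P^0=\ker(g,0)$ is a complement to the image of $(u,v)$ in $M\oplus P^0$. So $N\oplus P^0\cong Z$, and $N$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Criterion}]
Let $C$ be the \v{C}ech complex of $\cV$ augmented in degrees $\geq1$. By \eqref{Star}, it is exact in positive degrees, and in negative degrees it has cohomology only in position $n$. In degree zero we have $H^i(C)_0=H^i(\PP^n,\cV)$.

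For each $0\leq i\leq n$, apply Lemma \ref{Lift} to $a_i$ cocycles representing a basis of $H^i(C)_0$. Together the resulting maps give
\[
f:P=\bigoplus_{i=0}^nK[-i]^{\oplus a_i}\longrightarrow C.
\]
As $K$ resolves $k$, the map $H^j(f)$ is an isomorphism onto $H^j(C)_0$, which is all of $H^j(C)$ when $j<n$. Lemma \ref{Cone} now gives $M\cong A\oplus N$. The free module $N$ is generated in positive degrees, since $M$ vanishes in all other degrees. Passing to sheaves and using Lemma \ref{Koszul}, we get
\[
\cV\cong\bigoplus_{i=0}^{n}(\Omega^{i})^{\oplus a_{i}}\oplus\bigoplus_{j\geq1}\cO(-j)^{\oplus b_{j}}.
\]
Finally, $h^n(\cO(-j))\geq1$ for all $j>n$ \cite[III.5.1]{HartshorneAG}. The $a_n$ copies of $\Omega^n=\cO(-n-1)$ thus already account for $h^n(\cV)=a_n$, and so $b_j=0$ for $j>n$.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}

It remains to check that a high Frobenius pushforward satisfies \eqref{Star}.

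\begin{proof}[Proof of Theorem \ref{MainThm}]
The ring $S$ is free of finite rank over $k[x_0^m,\dots,x_n^m]$, so $\Fm$ is finite and flat and $\cV=\Frobm\cE$ is a vector bundle. From $\Fm^*\cO(1)=\cO(m)$ and the projection formula we get
\[
H^i(\PP^n,\cV(t))\cong H^i(\PP^n,\cE(mt))\qquad\text{for all } i \text{ and } t.
\]
If $t\neq0$ then $|mt|\geq m(\cE)$, so \eqref{Bound} gives \eqref{Star}. Taking $t=0$ gives $h^i(\cV)=h^i(\cE)$. Now apply Theorem \ref{Criterion}.
\end{proof}

\begin{rmk}
The isomorphism $M\cong A\oplus N$ also determines the remaining multiplicities. The module $A$ is resolved by the terms of $P$ in negative positions, and comparing Hilbert series gives
\[
b_{j,m}=\sum_{t=1}^{j}(-1)^{j-t}\binom{n+1}{j-t}h^0(\cE(mt))+\binom{n+1}{j}\sum_{i=0}^{j-1}(-1)^{j-i}h^i(\cE).
\]
\end{rmk}

\section{Criterion of R\k{a}czka}

In \cite{Raczka}, Theorem \ref{MainThm} is deduced from a splitting criterion that allows intermediate cohomology in several twists. We did not need this criterion, but it follows from the same two lemmas. Its hypothesis turns out to be exactly the vanishing required in Lemma \ref{Lift}.

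\begin{thm}[{R\k{a}czka, \cite[Theorem 1.2]{Raczka}}]\label{Dagger}
Let $\cV$ be a vector bundle on $\PP^n$, and let $\cH$ be the set of pairs $(r,s)$ with $0<s<n$ and $a_{r,s}=h^s(\cV(r))\neq0$. Assume that no two elements of $\cH$ differ by a vector $(p,1-p)$ with $p\geq1$. Then $\cV$ is the direct sum of $\bigoplus_{(r,s)\in\cH}\Omega^s(-r)^{\oplus a_{r,s}}$ and of line bundles.
\end{thm}

\begin{proof}
By \eqref{Bound} for $\cV$, the set $\cH$ is finite and the \v{C}ech complex $C$ of $\cV$ augmented in degrees $\geq-m(\cV)$ is exact in positions $\leq0$. For $(r,s)\in\cH$ the assumption therefore gives $H^{s-p+1}(C)_{r+p}=0$ for all $p\geq1$. Apply Lemma \ref{Lift} to the twisted complex $C(r)$ and to cocycles representing a basis of $H^s(C)_r$. Summing over $\cH$, we obtain a map
\[
P=\bigoplus_{(r,s)\in\cH}K(-r)[-s]^{\oplus a_{r,s}}\longrightarrow C
\]
which is bijective on $H^j$ for $j<n$. Since $H^n(P)=0$, Lemmas \ref{Cone} and \ref{Koszul} give the decomposition.
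\end{proof}

When $\cH$ is empty we have $P=0$, and the argument reduces to the proof of Horrocks' criterion given in the introduction.

\end{document}
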